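# A sharper lower bound and a linear upper bound for the homotopy exponents of SU(n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davis and Sun proved that $\exp_p SU(n)\ge n-1+\operatorname{ord}_p(\lfloor n/p\rfloor!)$. For every prime $p$ we prove an explicit lower bound that is never smaller, and is larger by $(\frac12+o(1))\log_p n$ for almost all $n$. For odd $p$, the new bound differs from the exact $v_1$-periodic exponent by $O(1/p)$ on average. For odd $p$ we also replace the quadratic upper bound of Davis and Theriault by a linear one.

## 1. Introduction

Fix a prime $p$ and write $\nu=\operatorname{ord}_p$. Let $\exp_pX$ be the largest $e$ such that $\pi_*X$ has an element of order $p^e$. With $S(k,m)$ the Stirling numbers of the second kind, put
$$e(n,k)=\min_{m\ge n}\nu\big(m!\,S(k,m)\big)\quad(k\ge n),\qquad \bar e_p(n)=\sup_{k\ge n}e(n,k).$$
For odd $p$, the number $\bar e_p(n)$ is the exponent of the $v_1$-periodic homotopy groups of $SU(n)$ [D1]. Davis conjectured that it equals $\exp_pSU(n)$ (see [DS, §2]).

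### Previous results

To my knowledge, the best general lower bound is still that of Davis and Sun [DS]:
$$\exp_pSU(n)\ge s_p(n):=n-1+\nu(\lfloor n/p\rfloor!).$$
It has been improved by $1$ for two families:

* for odd $p$ and $tp-t+2\le n\le tp+1$ with $1\le t<p$, by Davis and Yang (see [DT, Theorem 1.2]);
* for $p=2$ and $n\ge5$ of the form $2^N$ or $2^N+1$, by Davis [D3], who computed $\bar e_2(n)$ in these cases.

For $p=2,3$, Davis [D2] also determined when the Stirling-number inequality behind [DS] is strict.

For odd $p$, Fisher's theorem [Fi] gives $\bar e_p(n)\le n-1+\nu((n-1)!)$, which exceeds $s_p(n)$ by about $n/p$. For the full exponent, Davis and Theriault [DT] proved, for odd $p$ and $n>p^2$, that
$$\exp_pSU(n)\le n+p-3+\binom{\lfloor (n-2)/(p-1)\rfloor-p+2}{2}.$$

### New results

Throughout, $n\ge2$ and
$$d=n-1=pq+\rho,\qquad 0\le\rho<p.$$
Define
$$D_p(n)=d+\min_{0\le b\le q}\left\{\nu\!\left(\frac{(d+b)!}{(pb)!}\right)-\left\lfloor\frac{q-b}{p}\right\rfloor\right\}.\tag{1}$$

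**Theorem 1.**

(a) For every prime $p$ and every $n\ge2$,
$$\exp_pSU(n)\ge D_p(n).$$

(b) Suppose that $p\mid d$, that $d\ge14$, that the minimum in (1) is attained only at $b=q$, and that $\nu\binom{d-1}{i}<i-\lfloor i/p\rfloor$ for $0<i<d$. Then $\exp_pSU(n)\ge D_p(n)+1$.

**Theorem 2 (size of the improvement).** For all $p$ and $n$,
$$D_p(n)\ge d+\nu((q+\rho)!)\ge s_p(n).$$
For fixed $p$,
$$\sum_{2\le n\le X}\Big|D_p(n)-s_p(n)-\tfrac12\log_pX\Big|=O\big(X\sqrt{\log X}\big).$$
Hence $D_p(n)-s_p(n)=(\frac12+o(1))\log_pn$ on a set of density one. If $p$ is odd and $n=p^N-1$, then $D_p(n)-s_p(n)\ge N-1$.

**Theorem 3 (optimality).** For fixed $p$ we have $0\le\bar e_p(n)-D_p(n)=O(\log n)$, and
$$\bar e_p(n)=n+\frac{n}{p(p-1)}+O(\log n).$$
Moreover, there is an absolute constant $C$ such that, for every $p$,
$$\limsup_{X\to\infty}\frac1X\sum_{2\le n\le X}\big(\bar e_p(n)-D_p(n)\big)\le\frac Cp .$$
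In particular, $\bar e_p(n)=D_p(n)$ on a set of lower density at least $1-C/p$.

**Theorem 4 (linear upper bound).** Let $p$ be odd and $R=\lfloor(n-2)/(p-1)\rfloor$. Then
$$\exp_pSU(n)\le n-1+R+\nu(R!)\le(n-1)\Big(1+\frac1{p-1}+\frac1{(p-1)^2}\Big).$$

The last expression was previously known to bound the $v_1$-periodic exponent [D1, 5.8].

Here are some values for $p=3$. The last row is from [DS, Table 1].

| $n$ | 22 | 23 | 24 | 25 | 26 | 27 |
|---|---|---|---|---|---|---|
| Davis–Sun | 23 | 24 | 25 | 26 | 27 | 30 |
| Theorem 1 | 25 | 26 | 28 | 29 | 30 | 31 |
| $\bar e_3(n)$ | 25 | 26 | 28 | 29 | 30 | 31 |

We do not determine $\exp_pSU(n)$ itself. However, by Theorem 3, an improvement of Theorem 1 at an odd prime that is unbounded on average would disprove Davis's conjecture.

The choice of $k$ in the proof of Theorem 1(a) comes from [DS]. Perturbing $k$ to gain one more factor of $p$ appears in [D1, D3]. The $p$-typical logarithm is a standard tool in codegree calculations (compare [CK]), and dominant-term arguments for Stirling numbers appear in [A]. Our main tool is the two-step expansion (2) below.

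## 2. An expansion

Let
$$F(y)=\sum_{h\ge0}p^{-h}y^{(p^h-1)/(p-1)},\qquad X_r=k!\,[y^r]F(y)^{-k-1}.$$

**Lemma 5.** For $k\ge n$, we have $e(n,k)=\min\{\nu(X_r):0\le r\le (k-n)/(p-1)\}$.

*Proof.* Put $t=\ell(z)=zF(z^{p-1})=\sum_h z^{p^h}/p^h$. Integrality of the Artin–Hasse exponential gives
$$T:=\exp(t)-1\in z+z^2\mathbb Z_{(p)}[[z]].$$
Also $\ell'(z)\in1+z\mathbb Z[[z]]$. Thus both $\{T^m\}_{n\le m\le k}$ and $\{z^m/\ell'(z)\}_{n\le m\le k}$ are bases of $z^n\mathbb Z_{(p)}[[z]]/(z^{k+1})$.

The functional $G\mapsto k![t^k]G$ is defined on this module and sends $T^m$ to $m!S(k,m)$. By change of variable in a formal residue, it sends $z^m/\ell'(z)$ to
$$k!\operatorname{Res}\, z^m\ell(z)^{-k-1}dz=k!\,[z^{k-m}]F(z^{p-1})^{-k-1}.$$
The two sets of values generate the same $\mathbb Z_{(p)}$-module. ∎

Put $f_{b,c}=[y^c]F(y)^b$ for $b,c\ge0$. Then $f_{b,0}=1$. Since $F(py)\in\mathbb Z[[y]]$, we have $\nu(f_{b,c})\ge-c$. Applying the identity $F(y)=1+(y/p)F(y^p)$ twice gives
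$$X_r=\sum_{\substack{u+pb+p^2c=r\\ 0\le b\le u,\ c\ge0}}(-1)^u\frac{(k+u)!}{(u-b)!\,b!\,p^{u+b}}\,f_{b,c}.\tag{2}$$

For the rest of this section suppose that
$$k=j+(p-1)M,\qquad 1\le j\le d,\qquad M\ge1,\qquad V=\nu(M),\qquad p^V>2d.$$
Write $Y_\sigma=X_{M-1-\sigma}$ and $\sigma_0=\lfloor(d-j)/(p-1)\rfloor$. Lemma 5 becomes
$$e(n,k)=\min_{\sigma_0\le\sigma<M}\nu(Y_\sigma).\tag{3}$$
In the expansion (2) of $Y_\sigma$, put $u=M-1-i$, so that
$$i=\sigma+pb+p^2c.$$
Define
$$g(i)=\nu\!\left(\frac{(k+u)!}{(pu)!}\right),\qquad \varphi_j(b)=j+\nu\!\left(\frac{(j+b)!}{(pb)!}\right)\quad(b\ge0).$$
We use $\nu((px)!)=x+\nu(x!)$ freely. It shows that each term of $Y_\sigma$ satisfies
$$\nu(\text{term})\ge g(i)-b-c\ge g(i)-(i-\sigma)/p.\tag{4}$$
The unique term with $i=\sigma$ has valuation exactly $g(\sigma)$. We divide the terms into three classes.

**Tail terms: $i\ge p^V/2$.** The quotient $(k+u)!/(pu)!$ is a product of $j+(p-1)(i+1)$ consecutive integers. The first two terms of Legendre's formula give
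$$g(i)\ge\nu(j!)+\nu\big(((p-1)i)!\big)\ge\nu(j!)+(1-p^{-2})i-2.$$
As $1-p^{-1}-p^{-2}\ge1/4$, inequality (4) yields
$$\nu(\text{term})\ge\nu(j!)+p^V/8-2.\tag{5}$$

**B-terms: $i<j$.** The same quotient is the product of the numbers $pM+t$ with $-p(i+1)<t\le j-1-i$. For $t\ne0$ in this range, $\nu(pM+t)=\nu(t)$. Hence
$$g(i)=V+1+i+\nu(i!)+\nu((j-1-i)!).\tag{6}$$

**A-terms: $j\le i<p^V/2$.** Put $a=i-j$. Since $i+b<p^V\le M$, the condition $b\le u$ is automatic, and
$$\begin{aligned}
\nu((k+u)!)&=\nu((pM-1-a)!)=M-1+\nu((M-1)!)-\nu(a!),\\
\nu((u-b)!)&=\nu((M-1)!)-\nu((i+b)!).
\end{aligned}$$
Therefore
$$\nu(\text{term})\ \ge\ j+a-c+\nu\!\left(\frac{(j+a+b)!}{a!\,(pb)!}\right)\ \ge\ \varphi_j(b)+a-c,\tag{7}$$
with equality throughout when $a=c=0$.

Let $A_\sigma$ and $B_\sigma$ be the sums of the A-terms and of the B-terms of $Y_\sigma$.

## 3. Proof of Theorem 1

Write $D=D_p(n)$ and $P=\varphi_d(q)$. By (1), $D\le P$.

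**Lemma 6.** Let $j=d$. Every A-term of every $Y_\sigma$, $\sigma\ge0$, has valuation at least $D$. If $\rho=0$ and the minimum in (1) is attained only at $b=q$, then equality holds exactly for the term $(a,b,c)=(0,q,0)$ of $Y_0$.

*Proof.* The condition $\sigma\ge0$ says that $pb+p^2c\le d+a$.

Suppose first that $b\le q$. Then
$$c\le\Big\lfloor\frac{q-b}p\Big\rfloor+\Big\lfloor\frac{\rho+a}p\Big\rfloor\le\Big\lfloor\frac{q-b}p\Big\rfloor+a,$$
and the last inequality is strict if $\rho=0<a$. Both assertions for these terms follow from (7).

Now suppose $b=q+t$ with $t\ge1$. Then $a\ge1$, so $a-\nu(a!)\ge1$. The first inequality in (7) gives
$$\nu(\text{term})-P\ \ge\ 1+\nu\!\left(\frac{(d+a+b)!}{(d+q)!}\right)-t-c-\sum_{x=q+1}^b\nu(x).\tag{8}$$
We have $d+q=(p+1)q+\rho$ and $d+a+b\ge(p+1)b+p^2c$. So the interval $(d+q,\,d+a+b]$ contains the following distinct integers:

* the numbers $(p+1)x$ for $q<x\le b$, which have valuation $\nu(x)$;
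* a multiple of $p$ strictly inside each of the $t-1$ gaps between those numbers;
* at least $c$ multiples of $p$ greater than $(p+1)b$.

Thus the right side of (8) is nonnegative. If $\rho=0$, the interval contains a further multiple of $p$, smaller than $(p+1)(q+1)$, and the right side is positive. ∎

We use the following topological facts. They are in [DS, Proposition 1.3 and §4] and rest on [D1, BD, DP].

1. If $p$ or $n$ is odd, then $\exp_pSU(n)\ge e(n,k)$ for all $k\ge n$.
2. Let $p=2$ and $k=2^L+n-1$ with $L$ large. If $4\mid n$, the same inequality holds. If $n\equiv2\pmod4$ and $n>2$, then either it holds or $\exp_2SU(n)\ge n-2+\nu((n-1)!)$.

**Proof of (a).** Take $j=d$ and $M=p^L$. By (4), (5) and (6), all B-terms and tail terms have valuation at least $D$ once $L$ is large. Lemma 6 and (3) then give
$$e\big(n,(p-1)p^L+n-1\big)\ge D.\tag{9}$$
This proves (a) unless $p=2$ and $n\equiv2\pmod 4$. In that case, if $n\ge6$ then $q\ge2$, and taking $b=0$ in (1) gives $D\le n-2+\nu((n-1)!)$. So either alternative in fact 2 suffices. If $n=2$, then $D=1$ and $\pi_4S^3=\mathbb Z/2$. ∎

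**Proof of (b).** Here $D=P\ge d+\nu(q!)$. Take $j=d$ and $M=wp^V$, where $0<w<p$ and
$$V=D-1-\nu((d-1)!).$$
Since $\nu((d-1)!)\le q+\nu(q!)-1$, we have $V\ge d-q\ge d/2\ge7$. Thus $p^V>2d$ and $p^V/8>V+2$. By (5), and because $p\mid d$, every tail term has valuation greater than $D$.

Formula (6) now reads $g(i)=D+i-\nu\binom{d-1}{i}$. By (4) and the hypothesis, every B-term with $i>0$ has valuation greater than $D$.

By Lemma 6, just two terms remain: the B-term with $i=0$ and the A-term $(0,q,0)$. Both lie in $Y_0$ and have valuation $D$. By (2), their ratio is
$$(-1)^dp^{q-d}q!\,\frac{pM(pM+1)\cdots(pM+d-1)}{(M-1)(M-2)\cdots(M-d-q)}.$$
Since $d+q<p^V$, this is congruent modulo $p$ to $w$ times a unit independent of $w$. Choose $w$ so that the ratio is $-1$ modulo $p$. Then $e(n,k)\ge D+1$. Fact 1 applies, because $p$ or $n$ is odd. ∎

**Remark.** For $n\ge15$, Theorem 1 contains the two earlier families listed in §1.

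* Let $d=tp^N$ with $1\le t<p$ and $N\ge1$. Then $\varphi_d(b-1)=\varphi_d(b)+1$ for $1\le b\le q$, and every $\binom{d-1}i$ with $0\le i<d$ is prime to $p$. So (b) applies.
* The remaining Davis–Yang cases have $q+\rho\ge p$, so Theorem 2 gives $D\ge n$.
* For $p=2$, $n=2^N\ge16$ and $b=q-t$, the quotient in (1) is $(n/2+t)!\binom{d+b}{2b}$. The binomial coefficient is even for $t\le3$, and $\nu(t!)>\lfloor t/2\rfloor$ for $t\ge4$. So $D>s_2(n)$.

## 4. Digit estimates and proof of Theorem 2

For integers $x\ge0$, put
$$\varepsilon(x)=\nu(x!)-\frac x{p-1}=-\sum_{h\ge1}\{x/p^h\},$$
where braces denote fractional parts. Thus $-(p-1)\varepsilon(x)$ is the base-$p$ digit sum of $x$.

Let $\lambda(x)$ be the number of $h\ge1$ for which some positive multiple of $p^h$ is at distance at most $2000h^2$ from $x$. Set
$$\eta=10^{-3},\qquad\Lambda=\Lambda(n)=\lambda(0)+\lambda(q)+\lambda(d)+\lambda(d+q).$$
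We make no attempt to optimize constants.

**Lemma 7.** For integers $x,y\ge0$,
$$|\varepsilon(y)-\varepsilon(x)|\le\lambda(x)+\eta|y-x|.$$
Also $\Lambda(n)=O(\log n)$, and there is an absolute constant $C_1$ such that $\sum_{2\le n\le X}\Lambda(n)\le C_1X/p$ for $X\ge p$.

*Proof.* Each $h$ counted by $\lambda(x)$ contributes at most $1$ to the difference. If $h$ is not counted, then $p^h>2000h^2$, and
$$\big|\{y/p^h\}-\{x/p^h\}\big|\le\frac{|y-x|}{2000h^2}.$$
Indeed, this is trivial if $|y-x|>2000h^2$, and otherwise $\lfloor y/p^h\rfloor=\lfloor x/p^h\rfloor$. Summing over $h$ gives the first assertion.

A counted $h$ satisfies $p^h\le x+2000h^2$, which gives the second assertion.

For $Z\ge0$ we have
$$\sum_{0\le x\le Z}\lambda(x)\le\sum_{h\ge1}\frac{(4000h^2+1)(Z+2000h^2)}{p^h}\le\frac{C_0(Z+1)}p$$
with $C_0$ absolute. In particular, $\lambda(0)\le C_0/p$. On $n\le X$, the map $n\mapsto q$ is at most $p$-to-one, with values at most $X/p$. The maps $n\mapsto d$ and $n\mapsto d+q$ are injective, with values at most $2X$. The third assertion follows. ∎

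We have
$$\varphi_j(b)=\frac{pj}{p-1}-b+\varepsilon(j+b)-\varepsilon(b).$$
Put $\delta=d-j$ and $\tau=\delta/(p-1)$. Applying Lemma 7 at $d+q$ and at $q$ gives
$$\big|\varphi_j(b)-(P-\delta)-(q-\tau-b)\big|\le\Lambda+\eta\delta+2\eta|b-q|.\tag{10}$$
Take $j=d$ and use $1-2\eta>1/p$ in (1). This gives
$$P-\Lambda\le D\le P.\tag{11}$$

**Proof of Theorem 2.** For $b=q-t$, the quotient $(d+b)!/(pb)!$ is a product of $q+\rho+(p-1)t$ consecutive integers. Its valuation is therefore at least $\nu((q+\rho)!)+\lfloor t/p\rfloor$. Since $q+\rho\ge\lfloor n/p\rfloor$, the first assertion follows.

If $p$ is odd and $n=p^N-1$, then $\lfloor n/p\rfloor=p^{N-1}-1$ and $q+\rho\ge p^{N-1}$. This gives the last assertion.

Next,
$$0\le\nu(\lfloor n/p\rfloor!)-\nu(q!)\le\nu(q+1)\le\Lambda.$$
Together with (11), this yields
$$D-s_p(n)=\varepsilon(d+q)-2\varepsilon(q)+O(1+\Lambda).\tag{12}$$
Let $N$ be least with $p^N>2X$. For $x$ uniform in $[0,p^N)$, the quantity $-\varepsilon(x)$ is a sum of $N$ independent variables in $[0,1]$, each of mean $1/2$. Hence
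$$\sum_{x<p^N}|\varepsilon(x)+N/2|\le p^N\sqrt N.$$
The maps $n\mapsto q$ and $n\mapsto d+q$ have fibres of size at most $p$, and $N=\log_pX+O(1)$. The mean estimate now follows from (12) and Lemma 7. The density statement follows by Markov's inequality. ∎

## 5. Proof of Theorem 3

We prove that, for all sufficiently large $n$ (depending on $p$),
$$\bar e_p(n)\le D+57\Lambda.\tag{13}$$
Together with (9), (12) and Lemma 7, this gives every assertion of Theorem 3.

The issue is to rule out cancellation in (2). The next lemma does so for the A-terms.

**Lemma 8.** In the setting of §2, suppose that $b_0\ge0$, that $\sigma=j-pb_0\ge0$, and that
$$\varphi_j(b)-\varphi_j(b_0)\ge(b_0-b)-\tfrac12|b-b_0|\quad\text{for all }b\ge0,$$
strictly for $b<b_0$. Then $\nu(A_\sigma)=\varphi_j(b_0)$.

*Proof.* The term $(0,b_0,0)$ has valuation $\varphi_j(b_0)$. Every A-term of $Y_\sigma$ has $a=p(b-b_0)+p^2c\ge0$.

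If $b\ge b_0$, then by (7) its valuation exceeds $\varphi_j(b_0)$ by at least $(p-\frac32)(b-b_0)+(p^2-1)c$. This is positive except for the term $(0,b_0,0)$.

If $b<b_0$, then $a-c\ge a/p^2-c=(b-b_0)/p$, while $\varphi_j(b)>\varphi_j(b_0)+(b_0-b)/2$. Again the valuation exceeds $\varphi_j(b_0)$. ∎

Let $k\ge n$ and $e=e(n,k)$. If $e\le P$, then $e\le D+\Lambda$ by (11). So assume from now on that
$$e>P\ge d+\nu(q!).$$

**Step 1: $k$ has the form considered in §2.** The polynomial
$$Q(x)=\sum_{m\le d}m!S(k,m)\binom xm\in\mathbb Z[x]$$
satisfies $Q(x)\equiv x^k\pmod{p^e}$ for all integers $x$. Since $Q(0)=0$ and $Q(1)=1$, its coefficient of $x^j$ is prime to $p$ for some $1\le j\le d$.

We have $e\le\nu(k!)<k$. So for every integer $w$, the polynomials
$$p^{-e}Q(px)\qquad\text{and}\qquad p^{-e}\big(Q(wx)-w^kQ(x)\big)$$
are integer-valued of degree at most $d$. Their coefficients therefore lie in $\frac1{d!}\mathbb Z$. Put $E=e-\nu(d!)$, so that $E>d-q$. The coefficients of $x^j$ give
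$$j\ge E,\qquad w^j\equiv w^k\pmod{p^E}\quad\text{for all }w.$$
The exponent of $(\mathbb Z/p^E)^\times$ is divisible by $(p-1)p^{E-2}$. Hence $k=j+(p-1)M$ with $V\ge d/2-2$. Also
$$\sigma_0\le\tau\le\delta<q<j.$$

For large $n$, §2 applies and all tail terms have valuation greater than $d^2$. The dominant terms found below have valuation $O(d)$, so the tail can be ignored.

Since $\varphi_j(b)\ge\varphi_j(0)-b$, Lemma 8 applies with $b_0=0$. As $B_j=0$, we obtain
$$e\le\nu(Y_j)=j+\nu(j!)\le\frac{pj}{p-1}.$$
On the other hand, $e\ge d+d/(p(p-1))-O(\log d)$. It follows that $\tau\le q/p+O(\log d)$.

Put
$$\alpha=P-\delta,\qquad H=1+\Lambda+3\eta\delta.$$
For large $n$ we then have $q-\tau\ge q/3\ge21H$.

**Step 2: lower bounds for $A_\sigma$ and $B_\sigma$.** For $b\ge0$, write $x=q-\tau-b$. Then $j-pb=\rho+\tau+px$, and (10) gives
$$|\varphi_j(b)-\alpha-x|\le H+2\eta|x|.\tag{14}$$
An A-term of $Y_\sigma$ with $\sigma\ge\sigma_0>\tau-1$ has
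$$a=\sigma+p^2c-\rho-\tau-px\ge p^2c-p-px.$$
Thus $x\ge pc-(1+a/p)$. Since $x-2\eta|x|$ is increasing in $x$,
$$x-2\eta|x|\ge(1-2\eta)pc-(1+2\eta)(1+a/p)\ge c-a-2.$$
By (7) and (14),
$$\nu(A_\sigma)\ge\alpha-3H\qquad(\sigma\ge\sigma_0).\tag{15}$$

Put $\beta=V+1+\sigma_0+(j-1)/(p-1)+\varepsilon(d)$. Formula (6), with Lemma 7 applied at $0$ and at $d$, gives
$$|g(\sigma_0+y)-\beta-y|\le H+2\eta y\qquad(0\le y<j-\sigma_0).\tag{16}$$
Since $1-2\eta>1/p$, inequality (4) then gives
$$\nu(B_{\sigma_0+y})\ge\beta-H+(1-2\eta)y\qquad(y\ge0).\tag{17}$$

**Step 3: $\beta\ge\alpha-7H$.** Let $y$ be the largest minimizer of $g(\sigma_0+y)-y/p$ on $0\le y<j-\sigma_0$, and put $\sigma=\sigma_0+y$. By (4), the term with $i=\sigma$ is the unique term of least valuation in $B_\sigma$. Comparing $y$ with $0$ and using (16), we get
$$\nu(B_\sigma)=g(\sigma)\le\beta+H+y/2.$$
With (17), this forces $y\le5H$, so $\nu(B_\sigma)\le\beta+4H$.

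If $\beta<\alpha-7H$, then (15) would give $e\le\nu(Y_\sigma)=\nu(B_\sigma)<P$, a contradiction. Thus $\beta\ge\alpha-7H$, and (17) gives
$$\nu(B_{\sigma_0+y})\ge\alpha-8H+(1-2\eta)y\qquad\text{for all }y\ge0.\tag{18}$$

**Step 4: a sum dominated by one A-term.** Choose an integer $b_1\ge0$ with $x_1=q-\tau-b_1\in[20H,21H]$. Let $b_0$ be the smallest minimizer, over integers $b\ge0$, of
$$\varphi_j(b)+b+\tfrac12|b-b_1|.$$
A minimizer exists by (14). Put $x_0=q-\tau-b_0$. Comparing $b_0$ with $b_1$ and using (14), we find
$$\tfrac12|x_0-x_1|\le2H+4\eta x_1+2\eta|x_0-x_1|.$$
Hence $|x_0-x_1|\le5H$, so $15H\le x_0\le26H$.

Let $\sigma=j-pb_0=\rho+\tau+px_0$. Then $\sigma\ge\sigma_0+2x_0$. By the choice of $b_0$ and the triangle inequality, Lemma 8 applies. So
$$\nu(A_\sigma)=\varphi_j(b_0)\le\alpha+H+1.002\,x_0.$$
By (18), $\nu(B_\sigma)\ge\alpha-8H+1.996\,x_0$, which is strictly larger. Therefore
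$$e\le\nu(Y_\sigma)\le\alpha+28H\le P+28(1+\Lambda)-\delta/2.\tag{19}$$
If $\Lambda\ge1$, this gives $e\le P+56\Lambda\le D+57\Lambda$.

**Step 5: the case $\Lambda=0$.** Since $e>P$, inequality (19) gives $\delta<56$, and so $H<2$. Since $\lambda(0)=\lambda(d)=0$ and $q\ge1$, we have $p>2000$ and $\rho>2000$. Thus $\tau<0.03$ and $\sigma_0=0$. By (10),
$$|\varphi_j(b)-\alpha-(q-b)|<0.1+2\eta|b-q|.$$
Both $\varphi_j(q)$ and $\alpha$ are integers, so they are equal, and Lemma 8 applies with $b_0=q$.

For $\sigma=j-pq=\rho-\delta>1900$ we get $\nu(A_\sigma)=\alpha$, while $\nu(B_\sigma)>\alpha$ by (18). Hence $e\le\alpha\le P$, a contradiction. So when $\Lambda=0$ we have $e(n,k)\le P=D$ for every $k$.

This proves (13) and Theorem 3. ∎

## 6. Proof of Theorem 4

Let $p$ be odd, and complete all spaces at $p$. Fix a positive integer $w$ that is a primitive root modulo $p^2$. We use three classical facts.

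* The $p$-torsion of $\pi_*S^{2m+1}$ is annihilated by $p^m$ [CMN, N].
* The completed sphere $S^{2m+1}$ is an H-space. A self-map of integer degree $t$ is therefore homotopic to the $t$-th power map, and induces multiplication by $t$ on all homotopy groups.
* There are unstable Adams operations $\psi=\psi^w:BSU(m)\to BSU(m)$ that act on $H^{2l}(-;\mathbb Z_p)$ by $w^l$ and commute up to homotopy with the maps $BSU(m)\to BSU(m+1)$. They come from the Galois action on étale homotopy types, which is natural for the inclusions $SL_m\subset SL_{m+1}$ [Su, Fr].

Consequently $\psi$ extends to a self-map of each fibration
$$S^{2m+1}\longrightarrow BSU(m)\longrightarrow BSU(m+1).$$
The fundamental class of the fibre transgresses to $\pm c_{m+1}$. So the map on the fibre has degree $w^{m+1}$.

By Bott periodicity, $\pi_iSU(n)$ is torsion-free for $i<2n$. Fix $i\ge2n$, and filter $G=\pi_iSU(n)$ by the images $G_m$ of $\pi_iSU(m)$:
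$$0=G_1\subset G_2\subset\cdots\subset G_n=G.$$
The operator $\psi$ preserves this filtration. By the long exact homotopy sequence, $G_{m+1}/G_m$ is a $\psi$-equivariant subquotient of the finite group $\pi_iS^{2m+1}$. Hence both $p^m$ and $\psi-w^{m+1}$ map $G_{m+1}$ into $G_m$.

For $1\le m\le d$, put
$$L_m(x)=\prod_{1\le l\le d,\ l\ne m}(x-w^{l+1}).$$
The operator $p^mL_m(\psi)$ is a product of commuting operators, one lowering each step of the filtration. So it vanishes on $G$.

We have $\nu(w^s-1)=1+\nu(s)$ if $(p-1)\mid s$, and $\nu(w^s-1)=0$ otherwise. Thus
$$\kappa(t):=\sum_{s=1}^t\nu(w^s-1)=\Big\lfloor\frac t{p-1}\Big\rfloor+\nu\Big(\Big\lfloor\frac t{p-1}\Big\rfloor!\Big).$$
This function is superadditive, so
$$\nu\big(L_m(w^{m+1})\big)=\kappa(m-1)+\kappa(d-m)\le\kappa(d-1)=R+\nu(R!)=:K.$$
Lagrange interpolation now gives the following identity in $\mathbb Z_p[x]$:
$$p^{d+K}=\sum_{m=1}^d\frac{p^{K+d-m}}{L_m(w^{m+1})}\;p^mL_m(x).$$
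Each fraction is a $p$-adic integer. Substituting $x=\psi$ shows that $p^{d+K}G=0$, which is the first inequality of Theorem 4. The second follows from $\nu(R!)\le R/(p-1)$. ∎
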